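\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dr}{\,{\rm d}r}
\renewcommand{\phi}{\varphi}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exactly two solutions for singular $\Phi$-Laplacian problems]{Exactly two solutions for singular \\ $\Phi$-Laplacian problems in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
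The number of positive solutions to $-\Delta_\Phi u=\lambda(u^{-\gamma}+u^\beta)$ in a ball, with zero boundary data, is determined for every $\lambda>0$: it is two below a threshold, one at the threshold, and zero above it. The result covers the $p$-Laplacian for all $p>1$ and a class of non-homogeneous operators, including the $(p,q)$-Laplacian with $\frac32\leq q<p\leq q+1$. The growth may be critical, and more general reactions are allowed. When $\gamma\geq1$, the count concerns radial solutions. The proof combines a Riccati inequality for the linearized equation with a hidden convexity of the radial problem. An example shows that a $(p,2)$-Laplacian problem with large $p$ can have four solutions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega:=B_\rho(0)\subseteq\R^N$, $N\geq2$, and let $\lambda>0$. Our purpose is to count the solutions of
\begin{equation}
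\label{prob}
\tag{${\rm P}_\lambda$}
\left\{
\begin{alignedat}{2}
-\Delta_\Phi u&=\lambda f(u)\quad&&\mbox{in}\;\;\Omega,\\
u&>0\quad&&\mbox{in}\;\;\Omega,\\
u&=0\quad&&\mbox{on}\;\;\partial\Omega.
\end{alignedat}
\right.
\end{equation}
Here $\Delta_\Phi u:=\Div(a(|\nabla u|)\nabla u)$, the functions $a,f$ are positive and of class $C^2$ in $(0,+\infty)$, $\phi(t):=ta(t)$, and $\Phi(t):=\int_0^t\phi(s)\ds$.

\begin{defi}
A solution to \eqref{prob} is a function $u\in C^0(\overline\Omega)\cap C^1(\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, such that
\begin{equation*}
\int_\Omega a(|\nabla u|)\nabla u\cdot\nabla v\dx=\lambda\int_\Omega f(u)v\dx\quad\forall v\in C^\infty_c(\Omega).
\end{equation*}
\end{defi}

The hypotheses involve the local exponents
\begin{equation*}
\kappa(t):=\frac{t\phi'(t)}{\phi(t)},\qquad\theta(t):=\frac{tf'(t)}{f(t)}.
\end{equation*}
As usual, $q^*:=\frac{Nq}{N-q}$ if $q<N$, and $q^*:=+\infty$ otherwise.
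\begin{itemize}
\item[\underline{${\rm H(a)_1}$}:] There exist $1<q\leq p$ such that $q-1\leq\kappa\leq p-1$.
\item[\underline{${\rm H(a)_2}$}:] $t^{-q}\Phi(t)$ is a convex function of $\log t$. If $q<p$, then $q\geq\frac32$.
\item[\underline{${\rm H(f)_1}$}:] $\theta$ is bounded and non-decreasing, $\theta(0^+)<q-1$, and $\beta:=\theta(+\infty)$ satisfies $p<\beta+1\leq q^*$.
\item[\underline{${\rm H(f)_2}$}:] $t\theta'\geq(\theta-q+1)(\beta-\theta)$ in $(0,+\infty)$.
\item[\underline{${\rm H(a,f)}$}:] There exist $j,k\in[0,1]$ such that
\begin{equation}
\label{separation}
t\kappa'\leq\kappa(k-j\kappa)\quad\mbox{and}\quad t\theta'\geq\theta(k-j\theta)\quad\mbox{in}\;\;(0,+\infty).
\end{equation}
The first inequality is strict unless $j=k=0$.
\end{itemize}

\begin{thm}
\label{main}
Under these hypotheses, there exists $\lambda^*\in(0,+\infty)$ such that \eqref{prob} has
\begin{itemize}
\item exactly two radial solutions $u_\lambda<v_\lambda$ if $0<\lambda<\lambda^*$;
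\item exactly one radial solution if $\lambda=\lambda^*$;
\item no radial solution if $\lambda>\lambda^*$.
\end{itemize}
The maxima $u_\lambda(0)$ and $v_\lambda(0)$ depend continuously on $\lambda$, have a common limit as $\lambda\to\lambda^*$, and tend to $0$ and $+\infty$, respectively, as $\lambda\to0^+$.

If $f\in L^1(0,1)$, then these solutions belong to $C^1(\overline\Omega)$, and \eqref{prob} has no other solution in that space.
\end{thm}

\begin{cor}
\label{models}
Let $f(t)=t^{-\gamma}+t^\beta$. The conclusions of Theorem \ref{main} hold for
\begin{itemize}
\item[(i)] $\Delta_\Phi=\Delta_p$, if $p>1$ and $-\gamma<p-1<\beta\leq p^*-1$;
\item[(ii)] $\Delta_\Phi=\Delta_p+\Delta_q$, if $\frac32\leq q<p\leq q+1$, $\gamma\geq0$, and $p-1<\beta\leq q^*-1$;
\item[(iii)] $\Delta_\Phi u=\Div(\log(1+|\nabla u|)|\nabla u|^{q-2}\nabla u)$, if $q\geq\frac32$, $-\gamma<q-1$, and $q<\beta\leq q^*-1$.
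\end{itemize}
In particular, for $\gamma<1$ the count includes all solutions in $C^1(\overline\Omega)$.
\end{cor}

\begin{rmk}
Some comments on the hypotheses and on the scope of the result are in order.
\begin{itemize}
\item ${\rm H(a)_1}$ is the usual ellipticity condition. ${\rm H(f)_1}$ makes $f$ sub-linear (possibly singular) at zero, and super-linear with at most critical growth at infinity. For the $(p,q)$-Laplacian, the window $p<\beta+1<q^*$ also appears in the Liouville theorem of \cite{ZZ}.
\item ${\rm H(f)_2}$ holds for $t^\beta$ plus any positive combination of powers with exponents below $q-1$.
\item ${\rm H(a,f)}$ is automatic, with $j=k=0$, when $\kappa$ is non-increasing. It cannot be dropped: Example \ref{four} satisfies all the other hypotheses and has four solutions.
\item We do not know whether $q\geq\frac32$ is necessary for non-homogeneous operators. It is used only in Lemma \ref{algebra}.
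\item When $f\notin L^1(0,1)$ we do not prove that solutions are radial. For the $p$-Laplacian, symmetry under strong singularities is studied in \cite{ES}.
\end{itemize}
\end{rmk}

Candito, Guarnotta, and Livrea \cite{CGL} obtained two solutions to weakly singular, sub-critical $\Phi$-Laplacian problems in smooth bounded domains, for $\lambda$ below an explicit bound. They also proved that weak solutions lie in $C^{1,\tau}(\overline\Omega)$. Their concrete example is case (iii) above with $\gamma\in(0,1)$, under restrictions that force $q>\frac32$ when $N\geq4$. Thus, in a ball and for $q\geq\frac32$, their two solutions are the only weak solutions, and they persist up to a sharp threshold.

Results giving \emph{at least} two solutions below a threshold originate from Ambrosetti, Brezis, and Cerami \cite{ABC}. They are available for the $p$-Laplacian \cite{GPM}, for singular reactions \cite{HSS,GST}, and for various non-homogeneous operators \cite{PRR,DP}. Upper bounds on the number of solutions are much scarcer, even in a ball. For $-\Delta u=\lambda(u^\ell+u^\beta)$ with $0<\ell<1<\beta$, partial answers were given in \cite{APY,OS}, and Tang \cite{T} settled the whole range $\beta\leq\frac{N+2}{N-2}$, $N\geq3$. For the $p$-Laplacian, exactly two solutions were found in \cite{PrS} when $1<p<2$ and the ball is small. We know of no exact count for all $\lambda$ in dimension $N\geq2$ when the term $u^\ell$ is singular, or when the operator is nonlinear. Corollary \ref{models} gives one in both situations.

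We study the first zero $R(\alpha)$ of the radial solution with $u(0)=\alpha$. Two facts show that $R$ has a single critical point. First, $\partial_\alpha u$ changes sign at most once, and does not change sign if $R'(\alpha)=0$ (Theorem \ref{onezero}). Second, if $R'(\alpha)=0$, then no other radial solution exists in the same ball (Theorem \ref{turning}).

The variables in \eqref{XY} below are of Emden--Fowler type (cf. \cite{BG}). Differentiating a Pohozaev identity with respect to $\alpha$, and taking $u$ as independent variable, are devices from \cite{AY,ET,PuS,T}. Uniqueness at a turning point through convexity is classical for the Laplacian \cite{CR}. Two ingredients appear to be new. One is the Riccati inequality \eqref{riccati} with its explicit barrier, which needs no scale invariance of the operator. The other is the chain \eqref{chain}, which provides a convexity argument for nonlinear operators and non-convex reactions.

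Section 2 concerns the radial Cauchy problem, Section 3 symmetry, and Section 4 the linearized equation. Theorem \ref{main} is proved in Section 5. The appendix contains the proof of Corollary \ref{models} and the example with four solutions.

\section{Preliminaries}

The letters $c,C$ denote positive constants, and $A\approx B$ means $cB\leq A\leq CB$. Hypothesis ${\rm H(a,f)}$ will not be used before Section 5.

From ${\rm H(a)_1}$ we get, for all $x,t>0$,
\begin{equation}
\label{powers}
\min\{x^{q-1},x^{p-1}\}\leq\frac{\phi(xt)}{\phi(t)}\leq\max\{x^{q-1},x^{p-1}\},\qquad q\Phi(t)\leq t\phi(t)\leq p\Phi(t).
\end{equation}
Set
\begin{equation*}
\psi:=\phi^{-1},\quad H(t):=t\phi(t)-\Phi(t),\quad\Gamma(t):=t\phi(t)-q\Phi(t)\geq0,\quad\delta:=\kappa-q+1\geq0.
\end{equation*}
Then $H'=t\phi'$, $H\approx t\phi$, and $\Gamma'=\delta\phi$. By ${\rm H(a)_2}$, the function $t^{-q}\Gamma=t(t^{-q}\Phi)'$ is non-decreasing, that is,
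\begin{equation}
\label{gamma}
q\Gamma(t)\leq\delta(t)\,t\phi(t).
\end{equation}
We also put $m:=\beta+1$ and $\sigma:=N/m$. The condition $m\leq q^*$ can be written in either of the forms
\begin{equation}
\label{subcrit}
N(m-q)\leq qm,\qquad q(1+\sigma)\geq N.
\end{equation}

The function $t^{-\beta}f(t)$ is non-increasing, while ${\rm H(f)_2}$ says that
\begin{equation}
\label{monotone}
t\mapsto t^{-\beta}f(t)(\theta(t)-q+1)\quad\mbox{is non-decreasing.}
\end{equation}
Hence $t^{-\beta}f(t)$ has a positive limit at infinity. Fixing $\ell\in(0,q-1)$ with $\ell>\theta(0^+)$, we obtain
\begin{equation}
\label{fbounds}
f(t)\geq c(t^\ell+t^\beta)\quad\forall t>0,\qquad f(t)\approx t^\beta\quad\forall t\geq1.
\end{equation}

For $\alpha,\lambda>0$ consider the Cauchy problem
\begin{equation}
\label{cauchy}
u'=-y,\quad z=\phi(y),\quad(r^{N-1}z)'=\lambda r^{N-1}f(u),\quad u(0)=\alpha,\quad y(0)=0.
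\end{equation}
It is equivalent to
\begin{equation*}
u(r)=\alpha-\int_0^r\psi(sI_u(s))\ds,\qquad I_u(s):=\lambda\int_0^1t^{N-1}f(u(st))\dt.
\end{equation*}
Since $z\psi'(z)\approx\psi(z)\to0$ as $z\to0^+$, the right-hand side is a $C^1$ contraction near the constant $\alpha$ in $C^0([0,r_0])$, for small $r_0$. For $r>0$ we have $z>0$, and \eqref{cauchy} is a regular system. So there is a unique solution $u=u(\cdot\,;\alpha,\lambda)$, of class $C^1$ in the parameters, on a maximal interval $[0,R)$ where it is positive. We write $R=R(\alpha,\lambda)$. From now on $\kappa,\delta$ are evaluated at $y$, and $\theta$ at $u$.

\begin{lemma}
\label{basic}
One has $R<+\infty$ and $u(R^-)=0$. Moreover,
\begin{align}
z(r)&\geq c\lambda r\,(u(r)^\ell+u(r)^\beta)&&\mbox{if}\;\;r<R,\label{zlow}\\
z(r)&\leq2^{N-1}\phi(u(r)/r)&&\mbox{if}\;\;2r\leq R,\label{zup}\\
R&\leq r_0+Cu(r_0)^{1-\frac{\ell}{q-1}}&&\mbox{if}\;\;r_0\in(0,R),\;u(r_0)\leq M,\label{Rup}
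\end{align}
where $C$ depends only on the data, $r_0$, $M$, and a lower bound for $\lambda$.
\end{lemma}

\begin{proof}
Inequality \eqref{zlow} follows from \eqref{fbounds}, because $u$ decreases. Since $r^{N-1}z$ increases, $z\geq2^{1-N}z(r)$ in $[r,2r)$. Thus $u(r)\geq r\psi(2^{1-N}z(r))$, which is \eqref{zup}. For $r\geq r_0$, \eqref{zlow} and \eqref{powers} give $-u'\geq cu^{\ell/(q-1)}$, and integrating yields \eqref{Rup}. Finally, the solution can be continued as long as it stays away from zero.
\end{proof}

Accordingly, the radial solutions to \eqref{prob} correspond to the roots of $R(\cdot,\lambda)=\rho$.

Let a dot denote the operator $r\frac{\rm d}{{\rm d}r}$, and set
\begin{equation}
\label{XY}
X:=\frac{ry}{u},\quad Y:=\frac{\lambda rf(u)}{z},\quad E:=r^{N-1}uz,\quad D:=1+X+\frac{Y-N+1}{\kappa}.
\end{equation}
Then $(X,Y,E)\to(0,N,0)$ as $r\to0^+$, and
\begin{equation}
\label{system}
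\begin{gathered}
\dot u=-Xu,\qquad\dot z=(Y-N+1)z,\\
\dot X=XD,\qquad\dot Y=Y(N-Y-\theta X),\qquad\dot E=E(Y-X).
\end{gathered}
\end{equation}

\begin{lemma}
\label{pohozaev}
The function $P:=r^N\left(H(y)+\frac\lambda muf(u)\right)-\sigma E$ satisfies
\begin{equation}
\label{Pint}
P(r)\geq\frac Nq\int_0^rs^{N-1}\Gamma(y)\ds.
\end{equation}
Consequently,
\begin{equation}
\label{Tlow}
T:=(q-1)mX+q(Y-N)\geq-\frac\delta q\,mX\quad\mbox{in}\;\;(0,R).
\end{equation}
\end{lemma}

\begin{proof}
Using $H(y)'=yz'$ and \eqref{cauchy}, we find
\begin{equation*}
P'=r^{N-1}\left[(1+\sigma)yz-N\Phi(y)\right]+\frac\lambda mr^Nyf(u)(\beta-\theta).
\end{equation*}
By \eqref{subcrit} and $\theta\leq\beta$, this is at least $\frac Nqr^{N-1}\Gamma(y)$, whence \eqref{Pint}. Since $qH=(q-1)t\phi+\Gamma$, we have
\begin{equation*}
0\leq\frac{qmP}{E}=T+\frac{\Gamma(y)}{yz}\,mX,
\end{equation*}
and \eqref{gamma} gives \eqref{Tlow}.
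\end{proof}

\begin{lemma}
\label{limits}
For fixed $\lambda$, one has $R(\alpha,\lambda)\to0$ both as $\alpha\to0^+$ and as $\alpha\to+\infty$. Furthermore, $\sup_\alpha R(\alpha,\lambda)\to0$ as $\lambda\to+\infty$, while $R(\alpha,\lambda)\to+\infty$ as $\lambda\to0^+$, locally uniformly in $\alpha$.
\end{lemma}

\begin{proof}
Fix $r_0>0$. If $R\geq2r_0$, then \eqref{zlow}, \eqref{zup}, and \eqref{powers} give, at $r=r_0$,
\begin{equation}
\label{sandwich}
c\lambda(u^\ell+u^\beta)\leq z\leq C(u^{q-1}+u^{p-1}).
\end{equation}
As $\ell<q-1\leq p-1<\beta$, this bounds $\lambda$ from above and proves the limit for $\lambda\to+\infty$. The limit for $\lambda\to0^+$ holds because $z\leq C\lambda r$ as long as $u\geq\alpha/2$. The one for $\alpha\to0^+$ follows from \eqref{Rup}.

Suppose now that $R\geq2r_0$ along a sequence $\alpha\to+\infty$, with $\lambda$ fixed. By \eqref{sandwich} and \eqref{Rup},
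\begin{equation}
\label{atr0}
c\leq u(r_0)\leq C,\qquad z(r_0)\leq C,\qquad P(r_0)\leq C.
\end{equation}

\noindent\textit{First case}: $t^{-q}\Phi$ is constant. Then $\delta\equiv0$, so $T\geq0$. By \eqref{system}, this means that $r^{-1}zu^{-(q-1)m/q}$ is non-decreasing. Its value at the origin is comparable to $\alpha^{\beta-(q-1)m/q}=\alpha^{m/q-1}$, which diverges. This contradicts \eqref{atr0}.

\noindent\textit{Second case}: $t^{-q}\Phi$ is not constant. By ${\rm H(a)_2}$, $\Gamma(t)\geq ct^q$ for large $t$, and $t^{-q}\Phi(t)\to+\infty$. Define $r_1<r_0$ by $u(r_1)=\alpha/2$, and set $\tau:=\psi(r_1\alpha^\beta)$. In $(0,r_1)$ we have $z\approx r\alpha^\beta$. Hence $y\leq C\tau$ there, and $y\approx\tau$ in $(r_1/2,r_1)$. It follows that $\alpha\approx r_1\tau$ and $\Phi(\tau)\approx\alpha^m$; in particular $\tau\to+\infty$. From \eqref{Pint} and \eqref{subcrit} we infer
\begin{equation*}
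P(r_0)\geq cr_1^N\tau^q\approx\left(\frac{\Phi(\tau)}{\tau^q}\right)^\sigma\tau^{q(1+\sigma)-N}\to+\infty,
\end{equation*}
again contradicting \eqref{atr0}.
\end{proof}

We turn to the dependence on $\alpha$. Put
\begin{equation*}
w:=\partial_\alpha u,\qquad\omega:=\frac wu,\qquad\mu:=\frac{\partial_\alpha z}{z}=-\frac{\kappa w'}{y}.
\end{equation*}
These functions are bounded near $r=0$, and $w(0)=1$. Differentiating \eqref{cauchy} gives
\begin{equation}
\label{linear}
-r^{N-1}\phi'(y)w'=r^{N-1}z\mu=\lambda\int_0^rs^{N-1}f'(u)w\ds,
\end{equation}
and therefore
\begin{equation}
\label{linear2}
\dot\omega=X\left(\omega-\frac\mu\kappa\right),\qquad\dot\mu=Y(\theta\omega-\mu).
\end{equation}
The singularity of $f$ requires some care at $r=R$. For $s\in(0,\frac12]$ let $G(s):=1+\int_s^1f(t)\dt$. Since $\theta$ is bounded,
\begin{equation}
\label{G}
sf(s)\leq C\int_s^{2s}f(t)\dt\leq CG(s),\qquad G(s/2)\leq CG(s).
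\end{equation}

\begin{lemma}
\label{boundary}
The following assertions hold.
\begin{itemize}
\item[(a)] Near $r=R$ one has $yz\approx G(u)$. If $f\in L^1(0,1)$, then $u\in C^1([0,R])$.
\item[(b)] If $u,v$ solve \eqref{cauchy}, with possibly different parameters and the same $R$, then $u\approx v$ and $|u'|\approx|v'|$ near $R$.
\item[(c)] $R$ is continuous in $(\alpha,\lambda)$ and $C^1$ in $\alpha$, with $\partial_\alpha R=\lim_{r\to R}w/y$.
\item[(d)] If $\partial_\alpha R=0$, then $|\omega|+|\mu|\leq C/G(u)$ near $R$. If also $f\in L^1(0,1)$, then $\omega$ and $\mu$ have non-zero limits of the same sign at $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $s=u\in(0,s_0]$ as independent variable, with $s_0$ small. The estimates leading to (a) and (c) are locally uniform in $(\alpha,\lambda)$. We have $r\approx1$ by \eqref{Rup}, and $y\geq c$ because $r^{N-1}z$ increases with $r$. Moreover,
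\begin{equation}
\label{inverse}
\frac{{\rm d}r}{{\rm d}s}=-\frac1y,\qquad\frac{{\rm d}H(y)}{{\rm d}s}=-\lambda f(s)+\frac{N-1}{r}z.
\end{equation}
The last term lies between $0$ and $CH(y)$. Integrating, we get $H(y)\approx G(s)$, and $H(y)$ has a finite limit when $f\in L^1(0,1)$. This proves (a).

In particular $y\approx y_*(s):=H^{-1}(G(s))$, a non-increasing function of $s$. Thus $R-r\approx J(u)$, where $J(s):=\int_0^sy_*^{-1}\dt$ is convex and vanishes at zero. In the setting of (b) we have $J(u)\approx J(v)$. Convexity gives $u\approx v$, and \eqref{G} gives $|u'|\approx|v'|$.

Next, let $\xi:=\partial_\alpha r$ and $\zeta:=r^{N-1}\partial_\alpha H(y)$, both derivatives being taken at fixed $s$. Then
\begin{equation}
\label{dictionary}
w=y\xi,\qquad\mu=\frac{\zeta}{r^{N-1}yz}-\left(\frac{\lambda f(s)}{z}-\frac{N-1}{r}\right)\xi,
\end{equation}
and \eqref{inverse} yields
\begin{equation}
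\label{xizeta}
\frac{{\rm d}\xi}{{\rm d}s}=A\zeta,\quad\frac{{\rm d}\zeta}{{\rm d}s}=-B\xi,\quad\mbox{where}\;\;A:=\frac{1}{r^{N-1}\kappa y^2z},\;\;B:=(N-1)r^{N-3}z.
\end{equation}
The comparison with $y_*$ shows that
\begin{equation}
\label{kernel}
A(s)\leq CA(t)\leq C\quad\mbox{and}\quad A(s)B(t)\leq C\qquad\mbox{for}\;\;0<s\leq t\leq s_0.
\end{equation}
Since $\frac{{\rm d}\xi}{{\rm d}s}=A(s)\zeta(s_0)+\int_s^{s_0}A(s)B(t)\xi(t)\dt$, Gronwall's lemma bounds $\xi$ and $\frac{{\rm d}\xi}{{\rm d}s}$. Hence $r$ and $\partial_\alpha r$ converge as $s\to0^+$, locally uniformly in $(\alpha,\lambda)$. This proves (c).

Finally, suppose $\xi(0^+)=0$. By \eqref{kernel}, successive approximations solve
\begin{equation*}
\xi_1(s)=\int_0^sA\zeta_1\dt,\qquad\zeta_1(s)=1-\int_0^sB\xi_1\dt
\end{equation*}
with $\zeta_1$ bounded. This solution of \eqref{xizeta} satisfies $\zeta_1\to1$ and $\xi_1\sim\int_0^sA\dt$ as $s\to0^+$. The Wronskian $\xi\zeta_1-\xi_1\zeta$ is constant. It is zero, because $\xi\to0$ and
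\begin{equation*}
|\xi_1\zeta|\leq C\left(\int_0^sA\dt\right)\left(1+\int_s^{s_0}B\dt\right)\leq Cs.
\end{equation*}
Thus $(\xi,\zeta)=c_0(\xi_1,\zeta_1)$, where $c_0\neq0$ since $w$ is non-trivial. In particular $\zeta$ is bounded and $|\xi|\leq Cs/(y^2z)$. The estimate in (d) now follows from \eqref{dictionary}, \eqref{G}, and (a). If $f\in L^1(0,1)$, then $sf(s)\to0$ by \eqref{G}. So both $\mu$ and $\kappa\omega$ tend to the value of $c_0/(r^{N-1}yz)$ at $r=R$.
\end{proof}

\section{Symmetry of solutions}

We recall some facts on Brock's continuous Steiner symmetrization; see \cite{Br}, especially Theorems 6.1--6.2. Let $u\in C^1(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$, and extend it by zero. For each direction, the symmetrization gives Lipschitz functions $u^t\geq0$, $t\geq0$, supported in $\overline\Omega$ and equimeasurable with $u$, such that
\begin{equation}
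\label{steiner}
\|u^t-u\|_{L^\infty(\Omega)}\leq Ct,\qquad\int_\Omega\Phi(|\nabla u^t|)\dx\leq\int_\Omega\Phi(|\nabla u|)\dx.
\end{equation}
Suppose that, in every direction, these two integrals differ by $o(t)$ as $t\to0^+$. Then, $\Phi$ being strictly convex, $\{x\in\Omega:\nabla u(x)\neq0\}$ is a union of disjoint open annuli $\{r_i<|x-x_i|<R_i\}$, $r_i\geq0$, and in each of them $u$ depends only on $|x-x_i|$.

\begin{thm}
\label{symmetry}
If $f\in L^1(0,1)$, every solution $u\in C^1(\overline\Omega)$ to \eqref{prob} is radial.
\end{thm}

\begin{proof}
Testing with cut-off functions that increase to $1$ shows that $f(u)\in L^1(\Omega)$. So Lipschitz functions vanishing on $\partial\Omega$ are admissible test functions. By convexity of $\Phi$,
\begin{equation}
\label{convexsteiner}
\int_\Omega\left[\Phi(|\nabla u^t|)-\Phi(|\nabla u|)\right]\dx\geq\lambda\int_\Omega f(u)(u^t-u)\dx.
\end{equation}
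Since $\theta$ is monotone, $f$ is monotone near zero. We can therefore write $f=f_1+f_2$, with $f_1$ continuous in $[0,+\infty)$ and $f_2\geq0$ non-increasing. Let $F_1,F_2$ be the primitives vanishing at zero. Equimeasurability, \eqref{steiner}, and the concavity of $F_2$ give
\begin{align*}
\int_\Omega f_1(u)(u^t-u)\dx&=\int_\Omega[F_1(u^t)-F_1(u)]\dx+o(t)=o(t),\\
\int_\Omega f_2(u)(u^t-u)\dx&\geq\int_\Omega[F_2(u^t)-F_2(u)]\dx=0.
\end{align*}
Hence the left-hand side of \eqref{convexsteiner} is $o(t)$, and the decomposition into annuli holds.

Take one of the annuli. Its boundary points that lie in $\Omega$ are critical for $u$, because the annuli are open and disjoint. On the other hand, $f>0$ implies that $a(|\nabla u|)\nabla u$ has non-zero flux across every sphere contained in $\overline\Omega$. This forces $r_i=0$. It also shows that $|\nabla u|$, which is constant on the outer sphere, does not vanish there. So that sphere is $\partial\Omega$, and $u$ is radial.
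\end{proof}

\section{The linearized equation}

Fix $\alpha,\lambda>0$ and set
\begin{equation*}
S:=Y(\theta-q+1),\qquad n:=mX-N.
\end{equation*}
By ${\rm H(f)_1}$, there exists $r_2\in[0,R)$ such that $S>0$ in $(0,r_2)$ and $S\leq0$ in $(r_2,R)$. The next inequality will make $n$ a barrier in the first of these intervals.

\begin{lemma}
\label{algebra}
At every point of $(0,r_2)$ where $n\geq0$, one has
\begin{equation}
\label{key}
m\kappa D\geq S+2\delta n-(q-1)\delta\frac{n^2}{S}.
\end{equation}
\end{lemma}

\begin{proof}
For $r<r_2$, the function $f$ increases in $[u(r),\alpha]$, so that $Y\leq N$. By \eqref{subcrit},
\begin{equation}
\label{Sup}
S\leq(m-q)Y\leq\frac{qm}{N}Y.
\end{equation}
The quantity in \eqref{Tlow} is $T=(q-1)n+qY-N$. Since $\kappa=q-1+\delta$,
\begin{equation*}
m\kappa D-(m-q)Y=T+[qm-N(m-q)]+\delta(m+N+n).
\end{equation*}
In view of \eqref{subcrit} and \eqref{Sup}, it suffices to prove that
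\begin{equation}
\label{key2}
T+\delta\left[m+N-n+(q-1)\frac{n^2}{S}\right]\geq0.
\end{equation}
When $\delta=0$ or $n=0$, this follows from \eqref{Tlow}. Suppose $\delta,n>0$. Then $q<p$, and so $q\geq\frac32$.

If $T\geq0$, we use $S\leq qm$ to get
\begin{equation*}
m+(q-1)\frac{n^2}{S}\geq2n\sqrt{\frac{q-1}{q}}\geq n,
\end{equation*}
which gives \eqref{key2}.

If $T<0$, then $x:=(q-1)n/N$ lies in $(0,1)$ and $qY<N(1-x)$. Thus $S\leq m(1-x)$ by \eqref{Sup}. Using \eqref{Tlow}, the left-hand side of \eqref{key2} divided by $\delta$ is at least
\begin{align*}
m+\frac{(q-1)n^2}{m(1-x)}+\frac{q-1}{q}N-\frac{q+1}{q}n
&\geq n\left[2\sqrt{\frac{q-1}{1-x}}+\frac{(q-1)^2}{qx}-\frac{q+1}{q}\right]\\
&\geq n\left[\sqrt{\frac{2}{1-x}}+\frac1{6x}-\frac53\right].
\end{align*}
The last bracket exceeds $2-\frac53$ for $x\geq\frac12$, and $\sqrt2+\frac13-\frac53>0$ for $x\leq\frac12$.
\end{proof}

\begin{thm}
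\label{onezero}
The function $w$ has at most one zero in $(0,R)$. If it has one, then $\partial_\alpha R<0$.
\end{thm}

\begin{proof}
Let $r_1\in(0,R)$ be the first zero of $w$. Then $w'(r_1)<0$, that is, $\mu(r_1)>0$. Define
\begin{equation*}
W:=E\,(\mu-(q-1)\omega).
\end{equation*}
From \eqref{system} and \eqref{linear2} we derive
\begin{align}
\dot\omega&=\frac X\kappa\left(\delta\omega-\frac WE\right),\label{omegadot}\\
\dot W&=E\left(S\omega-\frac{\delta X}{\kappa}\mu\right)=-\frac{\delta X}{\kappa}W+E\omega\left(S-(q-1)\frac{\delta X}{\kappa}\right).\label{Wdot}
\end{align}
We have $W(r_1)>0$. Let $[r_1,r_3)$ be the maximal interval where $W>0$. By \eqref{omegadot}, $\omega$ is negative and decreasing in $(r_1,r_3)$. We shall prove that $r_3=R$.

\smallskip\noindent
\textit{Step 1: if $r_1<r_2$, then $n\geq0$ in $[r_1,r_2)$.} In $(0,r_1)$ we have $w>0$ and $f'(u)>0$, so $\mu>0$ by \eqref{linear}. The function
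\begin{equation*}
M:=E\left[(X-\sigma)\mu+(Y-\sigma)\omega\right]
\end{equation*}
vanishes at the origin. By \eqref{system}, \eqref{linear2}, and \eqref{subcrit},
\begin{equation*}
\dot M=E\left[\big((1+\sigma)(\kappa+1)-N\big)\frac{X\mu}{\kappa}+\sigma(\beta-\theta)Y\omega\right]\geq0\quad\mbox{in}\;\;(0,r_1).
\end{equation*}
Thus $M(r_1)\geq0$, which means $X(r_1)\geq\sigma$, i.e., $n(r_1)\geq0$. At any zero of $n$ in $(0,r_2)$, Lemma \ref{algebra} gives $\dot n=mXD>0$. The claim follows.

\smallskip\noindent
\textit{Step 2: the Riccati inequality.} Still assuming $r_1<r_2$, consider
\begin{equation*}
Q:=-\frac{ES\omega}{W}\geq0\quad\mbox{in}\;\;[r_1,\min\{r_2,r_3\}).
\end{equation*}
Since $ES=\lambda r^Nuf(u)(\theta-q+1)$, property \eqref{monotone} says that $r^{-N}u^{-m}ES$ is non-increasing in $r$. Equivalently, $r(ES)'\leq-nES$. Together with \eqref{omegadot}--\eqref{Wdot}, this yields
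\begin{equation}
\label{riccati}
\dot Q\leq Q(Q-n)+\frac X\kappa\left[S+2\delta Q-(q-1)\delta\frac{Q^2}{S}\right].
\end{equation}
By Step 1 and Lemma \ref{algebra}, the opposite inequality holds with $n$ in place of $Q$. Moreover, $Q(r_1)=0\leq n(r_1)$. The comparison theorem for scalar differential inequalities gives $Q\leq n$. Hence, by \eqref{Wdot},
\begin{equation*}
\dot W\geq-(X+Q)W\geq-(X+n)W\quad\mbox{in}\;\;[r_1,\min\{r_2,r_3\}).
\end{equation*}

\smallskip\noindent
\textit{Step 3: conclusion.} At the points of $[r_1,r_3)$ where $S\leq0$, \eqref{Wdot} directly gives $\dot W\geq-XW$. So, in all cases, $\dot W\geq-(X+|n|)W$ in $[r_1,r_3)$. Therefore $W$ cannot vanish before $R$, and $\omega$ is negative and decreasing in $(r_1,R)$. In particular, $r_1$ is the only zero of $w$, and $\partial_\alpha R\leq0$ by Lemma \ref{boundary}(c).

Suppose $\partial_\alpha R=0$. As $\omega$ does not tend to zero at $R$, Lemma \ref{boundary}(d) shows that $G$ is bounded, namely $f\in L^1(0,1)$. Then $\omega$ and $\mu$ have finite negative limits at $R$, while $E\to0$. Hence $W\to0$. On the other hand, $W$ is positive, and the first identity in \eqref{Wdot} shows that it is non-decreasing near $R$. This is a contradiction.
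\end{proof}

\section{Exact multiplicity}

For $k\in(0,1]$ set $L_k(x):=(x^k-1)/k$, and let $L_0(x):=\log x$. These functions are increasing and concave in $(0,+\infty)$.

\begin{lemma}
\label{tangents}
Under ${\rm H(a,f)}$, for all $x,t>0$ one has
\begin{equation*}
L_j\left(\frac{\phi(xt)}{\phi(t)}\right)\leq\kappa(t)L_k(x),\qquad L_j\left(\frac{f(xt)}{f(t)}\right)\geq\theta(t)L_k(x).
\end{equation*}
If $(j,k)\neq(0,0)$, the first inequality is strict for $x\neq1$.
\end{lemma}

\begin{proof}
Regard the left-hand sides as functions of $L_k(x)$. They vanish at $x=1$, and their derivatives are
\begin{equation*}
\left(\frac{\phi(xt)}{\phi(t)}\right)^jx^{-k}\kappa(xt)\quad\mbox{and}\quad\left(\frac{f(xt)}{f(t)}\right)^jx^{-k}\theta(xt).
\end{equation*}
By \eqref{separation}, the first is non-increasing in $x$, strictly so if $(j,k)\neq(0,0)$, and the second is non-decreasing. It remains to compare each function with its tangent at $x=1$.
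\end{proof}

\begin{thm}
\label{turning}
Suppose $\partial_\alpha R(\alpha,\lambda)=0$. If $\tilde\lambda\geq\lambda$ and $R(\tilde\alpha,\tilde\lambda)=R(\alpha,\lambda)$, then $\tilde\alpha=\alpha$ and $\tilde\lambda=\lambda$.
\end{thm}

\begin{proof}
Let $(u,y,z)$ and $(v,\tilde y,\tilde z)$ be the two solutions of \eqref{cauchy}, and let $w=\partial_\alpha u$. By Theorem \ref{onezero} and Lemma \ref{boundary}(d), $w>0$ in $[0,R)$ and $w(R^-)=0$.

We first show that $w'<0$ in $(0,R)$. Denote by $Z(r)$ the common value in \eqref{linear}. Then $Z(0)=0$, and $Z'$ has the sign of $\theta(u(r))$, which is non-increasing in $r$. It is thus enough to prove that $Z>0$ near $R$. If $f\in L^1(0,1)$, this follows from Lemma \ref{boundary}(d). Otherwise $\theta(0^+)<0$, so $Z$ is strictly decreasing near $R$, while $|Z|\leq C/y\to0$ by Lemma \ref{boundary}(a),(d). Again $Z>0$ near $R$.

Now set $x:=v/u$ and $h:=uL_k(x)$. By concavity of $L_k$,
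\begin{equation}
\label{hprime}
-\frac{h'}{y}=L_k(x)+L_k'(x)\left(\frac{\tilde y}{y}-x\right)\geq L_k\left(\frac{\tilde y}{y}\right).
\end{equation}
Fix $r\in(0,R)$, and let $\langle\cdot\rangle$ be the average over $(0,r)$ with respect to the measure $s^{N-1}f(u(s))\ds$. Then $\tilde z/z=(\tilde\lambda/\lambda)\langle f(v)/f(u)\rangle$ at $r$. Lemma \ref{tangents}, Jensen's inequality, and \eqref{hprime} give
\begin{equation}
\label{chain}
\big\langle\theta(u)L_k(x)\big\rangle\leq\left\langle L_j\left(\frac{f(v)}{f(u)}\right)\right\rangle\leq L_j\left(\frac{\tilde z}{z}\right)\leq\kappa L_k\left(\frac{\tilde y}{y}\right)\leq-\kappa\frac{h'}{y}.
\end{equation}
Multiplying by $r^{N-1}z$, we arrive at
\begin{equation}
\label{super}
\lambda\int_0^rs^{N-1}f'(u)h\ds\leq-r^{N-1}\phi'(y)h'\quad\forall r\in(0,R).
\end{equation}

Multiply \eqref{super} by $-w'>0$ and \eqref{linear} by $-h'$, and integrate over $(0,R)$. Near $R$, Lemma \ref{boundary} and \eqref{G} yield
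\begin{equation*}
|h|\leq Cu,\qquad|h'|\leq Cy,\qquad|f'(u)|uw\leq Cuf(u)\omega\leq C,
\end{equation*}
so Fubini's theorem applies in both cases. Since $h$ and $w$ vanish at $R$, the two resulting relations have the same members, namely
\begin{equation*}
\lambda\int_0^Rr^{N-1}f'(u)hw\dr\quad\mbox{and}\quad\int_0^Rr^{N-1}\phi'(y)h'w'\dr.
\end{equation*}
The relation coming from \eqref{linear} is an identity. Therefore equality holds in \eqref{super}, and hence throughout \eqref{chain}, for every $r$.

If $(j,k)\neq(0,0)$, the third inequality in \eqref{chain} forces $\tilde y\equiv y$, and so $v\equiv u$. If $j=k=0$, the fourth one forces $\tilde y/y\equiv v/u$, so that $x$ is constant. Assume $x\neq1$. Equality in the first two steps shows that $f(xt)/f(t)=x^{\theta(t)}$, and that this ratio does not depend on $t\in(0,\alpha)$. Hence $\theta\equiv\theta(0^+)$ in $(0,\alpha)$. The two ends of \eqref{chain} then give $\theta(0^+)=\kappa\geq q-1$, against ${\rm H(f)_1}$. So $v\equiv u$ in both cases, which also implies $\tilde\lambda=\lambda$.
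\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda>0$. By Lemmas \ref{limits} and \ref{boundary}, the $C^1$ function $R(\cdot,\lambda)$ tends to zero at both ends of $(0,+\infty)$, so it has a maximum $\overline R(\lambda)$. By Theorem \ref{turning}, a critical value of $R(\cdot,\lambda)$ is attained only once. Thus every critical point is a strict global maximizer. It follows that there is exactly one critical point $\alpha^*(\lambda)$, and
\begin{equation}
\label{unimodal}
\partial_\alpha R>0\;\;\mbox{in}\;\;(0,\alpha^*(\lambda)),\qquad\partial_\alpha R<0\;\;\mbox{in}\;\;(\alpha^*(\lambda),+\infty).
\end{equation}

If $\tilde\lambda>\lambda$, Theorem \ref{turning} shows that $R(\cdot,\tilde\lambda)$ omits the value $\overline R(\lambda)$. Hence $\overline R$ is strictly decreasing. Next, take $\alpha_1<\alpha^*(\lambda)<\alpha_2$. For $\tilde\lambda$ near $\lambda$ we have $R(\alpha_i,\tilde\lambda)<R(\alpha^*(\lambda),\tilde\lambda)$, $i=1,2$, so $\alpha^*(\tilde\lambda)\in(\alpha_1,\alpha_2)$ by \eqref{unimodal}. Thus $\alpha^*$ and $\overline R$ are continuous. By Lemma \ref{limits}, $\overline R$ maps $(0,+\infty)$ onto itself.

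Define $\lambda^*$ by $\overline R(\lambda^*)=\rho$. The equation $R(\alpha,\lambda)=\rho$ has two roots $\alpha_-<\alpha_+$ if $\lambda<\lambda^*$, one if $\lambda=\lambda^*$, and none if $\lambda>\lambda^*$. This is the asserted count. The continuity of $\alpha_\pm$ and their convergence to $\alpha^*(\lambda^*)$ follow from \eqref{unimodal} and the continuity of $R$. Their limits as $\lambda\to0^+$ follow from Lemma \ref{limits}.

Let $u_\lambda,v_\lambda$ correspond to $\alpha_-,\alpha_+$. For $\alpha<\alpha_-$ we have $R(\alpha,\lambda)<\rho$, and for small $\alpha$ we have $u(\cdot\,;\alpha,\lambda)<v_\lambda$ in $[0,R(\alpha,\lambda)]$. If this inequality failed for a first value $\alpha<\alpha_-$, the two graphs would be tangent at a point of $(0,R(\alpha,\lambda))$. That is excluded by uniqueness for the differential equation. Hence $u_\lambda\leq v_\lambda$, and the same uniqueness makes the inequality strict in $\Omega$.

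The last assertion follows from Lemma \ref{boundary}(a) and Theorem \ref{symmetry}.
\end{proof}

\begin{rmk}
By \eqref{unimodal}, both solutions are simple roots of $R(\cdot,\lambda)=\rho$ for every $\lambda<\lambda^*$. Theorem \ref{onezero} and Lemma \ref{boundary}(c) show that $w$ has no zero for $u_\lambda$ and exactly one for $v_\lambda$.
\end{rmk}

\appendix

\section{Examples}

\begin{proof}[Proof of Corollary \ref{models}]
For $f(t)=t^{-\gamma}+t^\beta$, the function $\theta$ increases from $-\gamma$ to $\beta$ and satisfies
\begin{equation*}
t\theta'=(\theta+\gamma)(\beta-\theta).
\end{equation*}
So ${\rm H(f)_1}$--${\rm H(f)_2}$ hold whenever $-\gamma<q-1$ and $p<\beta+1\leq q^*$.

In case (i), take $q=p$ and $j=k=0$.

In case (iii), $\kappa(t)=q-1+\frac{t}{(1+t)\log(1+t)}$ decreases from $q$ to $q-1$. We take $p=q+1$ and $j=k=0$. The function $t^{-q}\Phi(t)=\int_0^1s^{q-1}\log(1+st)\ds$ is convex in $\log t$.

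In case (ii), $t^{-q}\Phi(t)=\frac1q+\frac1pt^{p-q}$ is convex in $\log t$, and $q-1<\kappa<p-1$. Choose $j=\min\{1,1/\beta\}$ and $k=j\beta$. Since $\gamma\geq0$, we have $\theta+\gamma\geq\max\{\theta,0\}\geq j\theta$, which gives the second inequality in \eqref{separation}. As for the first,
\begin{equation*}
t\kappa'=(\kappa-q+1)(p-1-\kappa)\leq\frac{p-q}{p-1}\,\kappa(p-1-\kappa)<j\kappa(\beta-\kappa).
\end{equation*}
The last step uses $p-q\leq1$ when $\beta\geq1$, and $p-q<p-1$ when $\beta<1$.
\end{proof}

Some restriction on $p-q$ is needed in case (ii).

\begin{ex}
\label{four}
Let $N=2$ and $\lambda=5000$. We show that, for every large $p$ and every sufficiently small $\gamma\geq0$, there is a disk in which the Dirichlet problem for
\begin{equation*}
-\Delta_pu-\Delta u=\lambda(u^{-\gamma}+u^p)
\end{equation*}
has at least four positive solutions. All hypotheses except ${\rm H(a,f)}$ hold, with $q=2$ and $\beta=p$. By Lemma \ref{limits}, it is enough to find $\alpha_1<\alpha_2<\alpha_3$ such that
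\begin{equation}
\label{dip}
R(\alpha_2)<\min\{R(\alpha_1),R(\alpha_3)\}.
\end{equation}
The bound $y\geq c$ used in Lemma \ref{boundary} is uniform for small $\gamma$, so $R$ is continuous in $\gamma$. We may thus suppose $\gamma=0$. Choose
\begin{equation*}
\alpha_1=1,\qquad\alpha_2^p=160p^2/\lambda^2,\qquad\alpha_3^p=p^2,
\end{equation*}
and let $p\to+\infty$. Note that $y\leq\min\{z,z^{1/(p-1)}\}$, and that $y\geq1$ whenever $z\geq2$.

For $\alpha=\alpha_1$ we have $z\leq\lambda r$. From $\int_0^Ry\dr=1$ we deduce
\begin{equation}
\label{R1}
\liminf_{p\to+\infty}R(\alpha_1)\geq1+\frac1{2\lambda}.
\end{equation}

Let $\alpha\in\{\alpha_2,\alpha_3\}$. In $(0,1/p]$ we have $z\leq\lambda p$. For large $p$ this gives $y\leq2$ and $u^p\geq\alpha^p/10$, hence $z\geq8p^2r/\lambda$. For $r\geq1/p$ it follows that
\begin{equation*}
z\geq\max\left\{\frac{8}{\lambda r},\frac{\lambda r}{2}\right\}\geq2.
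\end{equation*}
So $y\geq1$ for all $r\geq r_0:=\lambda/(4p^2)$, whence $u\leq\alpha+r_0-r$ and $R\leq\alpha+r_0$. In particular,
\begin{equation}
\label{R2}
R(\alpha_2)\leq1+\frac{2\log p-2\log\lambda+\log160+o(1)}{p}.
\end{equation}

For $\alpha=\alpha_3$, the same bound on $u$ gives $u^p\leq2p^2e^{-pr/2}$. Since $R\leq2$, we get $rz\leq10\lambda$. Thus
\begin{equation*}
\alpha_3\leq\int_0^R\left(\frac{10\lambda}{r}\right)^{\frac1{p-1}}\dr=\frac{p-1}{p-2}(10\lambda)^{\frac1{p-1}}R^{\frac{p-2}{p-1}},
\end{equation*}
and taking logarithms yields
\begin{equation}
\label{R3}
R(\alpha_3)\geq1+\frac{2\log p-\log\lambda-\log10-1+o(1)}{p}.
\end{equation}
As $\lambda>1600e$, estimates \eqref{R1}--\eqref{R3} imply \eqref{dip} for large $p$.
\end{ex}

\end{document}
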